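\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\rr}{{\bm r}}
\newcommand{\JJ}{{\bm J}}
\newcommand{\jj}{{\bm j}}

\begin{document}

\title{Activation Energy of Diffusion in Confined Systems with Hot Zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hot zones are known to speed up diffusion in zeolites, the more so when the barriers are high. We determine how far this trend can go for an overdamped guest in a periodic landscape of any dimension, with any smooth periodic temperature profile. We prove that the diffusion constant lies between two Arrhenius laws, whose activation energies follow in closed form from the steady state density. The upper law is sharp: every profile attains it after an exponentially small change, and for a generic profile its exponent cannot be improved. Arbitrarily weak heating can shift this activation energy by a finite amount and even make it negative. The diffusion constant itself, and not merely its enhancement, can then grow exponentially with the barrier height.
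\end{abstract}

\maketitle

The rate at which a molecule finds its way through narrow pores decides the outcome of many separations and catalytic conversions~\cite{karger}. At uniform temperature the rule is simple. The diffusion constant falls exponentially with the height of the lowest pass that leads across the solid~\cite{kozlov}. Heat released by reaction or sorption takes the system out of equilibrium, and there is then no reason for the rule to survive.

Zeolites offer a clear case. Anil Kumar, Yashonath and Ananthakrishna~\cite{kya} simulated guests in NaCaA with a hot zone next to a window. The diffusion constant $D_h$ exceeded its unheated value $D_0$ by factors of 1.4 to 2.2, and the factor was larger for the higher of two barriers. They explained its size by the estimate $D_h/D_0\approx(1+n_r/n_l)/2$, where $n_l$ and $n_r$ are the steady state populations on the two sides of the window. Hot zones have since been proposed for separating mixtures~\cite{nag}. {\it To our knowledge, however, the activation energy of diffusion in a general locally heated pore network has not been found.}

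Here we obtain it from the steady state density. For simple networks the result accounts for the trend seen in Ref.~\cite{kya}. For networks with weakly connected channels or deep side pockets it gives a much stronger effect: {\it raising all the barriers can increase $D_h$ without bound}, although heating the whole solid to the temperature of the hot zone would leave it exponentially small.

The underlying idea is due to Landauer~\cite{landauer}. Heating one flank of a barrier flattens it in the effective potential $\int dU/T$ and shifts population across it. Van Kampen~\cite{vk} gave the corresponding diffusion equation, B\"uttiker~\cite{buttiker} showed that periodic heating drives a current, and Bekele {\it et al.}~\cite{bekele} calculated the escape rate. In one dimension $D_h$ is known by quadratures~\cite{lsg,guerin}, and the dependence of transport on the profile has been studied in detail~\cite{breoni,taye}. In higher dimensions Gu\'erin and Dean~\cite{guerin} expressed it through the solution of a partial differential equation, which leaves its dependence on the barriers implicit.

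Three other developments are close to ours. Slow exchange between regions of different drift is the classical source of Taylor and chromatographic dispersion~\cite{taylor}, also in tubes with dead zones~\cite{koralov}. Switching between locked and running states makes the diffusion constant of an underdamped particle in a tilted potential diverge at low temperature~\cite{giant}; in our problem there is no applied force and no running state. Finally, Dupuis and Wu~\cite{dupuis} bounded the variance of time averages of non-negative functions of a metastable diffusion, and showed tightness in a special case. Our upper bound has a similar structure. A displacement, however, is subject to cancellation between forward and backward passages. Our main step is to show that a minute change of temperature always removes this cancellation.

The system we consider is a single overdamped guest in a potential $lU(\rr)$. As in Ref.~\cite{kya}, $l$ scales the barriers. The function $U$ is smooth and periodic, its critical points are nondegenerate, and $\min U=0$. The temperature profile $T(\rr)$ is smooth, positive and has the same periods. The mobility and the background value $k_BT_0$ are set to unity, so that hot zones of hotness $s$ have $1\le T\le 1+s$. All integrals are over the unit cell, regarded as a torus. The normalised steady state density $\rho$ obeys~\cite{vk}
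\begin{equation}
\nabla\cdot\JJ=0,\qquad \JJ=-l\rho\nabla U-\nabla(T\rho).
\label{fp}
\end{equation}
Let $L=T\nabla^2-l\nabla U\cdot\nabla$. The drift along $z$ is $v=\int J_z$, and $D_h=\lim_{t\to\infty}{\rm Var}\,z(t)/2t$ is given by~\cite{bhatt}
\begin{equation}
D_h=\|\nabla\phi\|^2\equiv\int T\rho\,|\nabla\phi|^2,\qquad L\phi=v,
\label{cell}
\end{equation}
where $\phi-z$ is periodic. We write $X\lesssim Y$ if $X\le e^{o(l)}Y$ as $l\to\infty$, and $X\asymp Y$ if this holds in both directions.

In several dimensions the role of Landauer's effective potential is played by
\begin{equation}
V(\rr)=-\lim_{l\to\infty}l^{-1}\ln\rho(\rr).
\label{V}
\end{equation}
It is described by a theorem of Freidlin and Wentzell~\cite{fw}. Let $S(\rr,\rr')$ be the infimum of the action $\int dt\,|\dot\rr+\nabla U|^2/4T$ over paths from $\rr$ to $\rr'$. Let $\rr_i$ be the local minima of $U$, and $W_i$ the least sum of $S$ over the edges of a tree that spans these minima and is directed towards $\rr_i$. Then $V=W-\min W$, with $W(\rr)=\min_i[W_i+S(\rr_i,\rr)]$.

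The theorem concerns the weights of small neighbourhoods, but it also holds pointwise. On the length scale $1/l$ the coefficients of Eq.~(\ref{fp}) are bounded, so the Harnack and Schauder estimates~\cite{gt} give $|\nabla^k\rho|\le C_kl^k\rho$. Hence the limit (\ref{V}) is uniform, $V$ is Lipschitz, and
\begin{equation}
\rho\asymp e^{-lV},\qquad |\JJ|\lesssim e^{-lV}.
\label{basic}
\end{equation}
The formula for $W$ shows that $V$ does not increase along the descent $\dot\rr=-\nabla U$, which costs no action. It also shows that $V$ depends continuously on $T$ in the maximum norm, since a relative change $\delta$ in $T$ changes every action by a relative amount $O(\delta)$. As $V=U$ for $T=1$, we have $V=U+O(s)$, with a constant that depends only on $U$.

To state the results, call a connected component of $\{V<c\}$ on the torus a {\it valley} at level $c$. Call a loop {\it winding} if it ends at a different $z$ when unfolded, and call a valley a {\it channel} if it contains a winding loop. Let $B(\rr)$ be the infimum of the levels at which $\rr$ lies in a channel. Let $H(\rr,\rr')$ be the infimum of those at which $\rr$ and $\rr'$ lie in one valley. Both functions are continuous, and neither is less than $V(\rr)$. Define
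\begin{align}
B_*&=\min_{\rr}B(\rr),\nonumber\\
E_*&=\min_{\rr,\rr'}\,[\,2B(\rr)+2V(\rr')-H(\rr,\rr')\,].
\label{E}
\end{align}
At the highest point of any winding loop $B=V$. Taking $\rr$ to be this point on a nearly optimal loop, and $V(\rr')=0$, shows that $E_*\le B_*$. Our two results are the following.

(I) {\it For every temperature profile,}
\begin{equation}
e^{-lB_*}\lesssim D_h\lesssim e^{-lE_*}.
\label{I}
\end{equation}

(II) {\it Fix $T$ and a small $\eta>0$. For every large $l$ there is a family of profiles $\tilde T_\tau$, $|\tau|\le1$, equal to $T$ at $\tau=0$, such that $\tilde T_\tau-T$ and each of its derivatives are $\lesssim e^{-l\eta}$ in magnitude, and whose diffusion constants satisfy}
\begin{equation}
e^{-l(E_*+6\eta)}\le\tilde D_\tau\lesssim e^{-lE_*}
\label{II}
\end{equation}
{\it for all $\tau$ outside an interval of length $\lesssim e^{-l\eta}$. Further, for a generic profile that is independent of $l$,}
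\begin{equation}
\limsup_{l\to\infty}\,l^{-1}\ln D_h=-E_*.
\label{generic}
\end{equation}
Generic means belonging to a countable intersection of open dense sets of smooth profiles.

Consider first simple networks, for which $\{V<c\}$ is connected whenever $c>B_*$. Then $H(\rr,\rr')\le\max\{B_*,V(\rr),V(\rr')\}\le B(\rr)+V(\rr')$, so that $E_*=B_*$ and (I) fixes the activation energy for every profile. This covers all one dimensional systems, where $B_*=\max V$. It also covers any lattice with one minimum $\rr_1$ per cell. There $V=S(\rr_1,\cdot)$, and a nearly optimal path joins each point of $\{V<c\}$ to $\rr_1$ within that set. Let $U_a$ be the value of $B_*$ for the bare potential $U$, so that $D_0\asymp e^{-lU_a}$. With one minimum per cell $U/(1+s)\le V\le U$, and we obtain
\begin{equation}
D_h/D_0\asymp e^{l(U_a-B_*)},\quad \frac{U_a}{1+s}\le B_*\le U_a .
\end{equation}
The enhancement grows with the barrier height whenever the hot zone lowers $B_*$, in line with Ref.~\cite{kya}. Its exponent cannot exceed that for uniform heating.

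Other networks behave differently. Let $E_*^0$ be the value of $E_*$ for the bare potential. A change of $V$ by at most $\delta$ changes $B$ and $H$ by at most $\delta$, and $E_*$ by at most $5\delta$. Thus $E_*=E_*^0+O(s)$. {\it For generic weak hot zones the activation energy in Eq.~(\ref{generic}) therefore tends to $E_*^0$ as $s\to0$, whereas at $s=0$ it is $U_a$.} If $E_*^0>0$, no sufficiently weak hot zone can prevent $D_h$ from decaying with $l$. If $E_*^0<0$, that is, if
\begin{equation}
H(\rr,\rr')>2B(\rr)+2U(\rr')
\label{crit}
\end{equation}
for some pair of points in the bare landscape, generic weak hot zones make $D_h$ unbounded. For two equally deep channels, or a channel with equally deep side pockets, it suffices that the side window be more than twice as high as the window along the channel.

The proofs rest on two observations. First, $\rho Lu=\nabla\cdot(T\rho\nabla u)+\JJ\cdot\nabla u$. For periodic $f$ and $\nabla u$ this gives
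\begin{equation}
\int T\rho\,\nabla f\cdot\nabla u=\int f\,(\JJ\cdot\nabla u-\rho Lu).
\label{id}
\end{equation}
Second, let $C$ be a valley at level $c$, and $\bar g$ the mean over $C$ of a periodic function $g$. Then, uniformly in $g$,
\begin{equation}
\int_C|g-\bar g|\lesssim e^{lc/2}\|\nabla g\|.
\label{poincare}
\end{equation}
To see this, cover the closure of $C$ by finitely many balls, centred in it, on which $V<c+\eta$. Their union is connected and so obeys a Poincar\'e inequality with a constant independent of $l$. On this union $\rho\gtrsim e^{-l(c+\eta)}$, and $\eta>0$ is arbitrary.

For the lower bound in (I), take a smooth winding loop in a channel at level $B_*+\eta$. The circulation of $\nabla\phi$ around it, and around each small translate of it, equals the same nonzero advance in $z$. Averaging over translates gives a smooth field $\jj_0$, independent of $l$ and supported in the channel, with $\int\jj_0\cdot\nabla\phi=1$. The Schwarz inequality then gives $1\le D_h\int|\jj_0|^2/T\rho\lesssim D_he^{l(B_*+\eta)}$, as required.

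For the upper bound, note that the open set $\{V<B\}$ contains no winding loop, since $B=V$ at the top of such a loop. So $z$ has a single valued branch $\hat z$ on this set. Choose a smooth cutoff $\xi$, compactly supported in the set and equal to 1 where $V\le B-\eta$, and put $\phi_0=z-\xi\hat z$. This function is independent of $l$, and its gradient vanishes where $V<B-\eta$. With $q=\JJ\cdot\nabla\phi_0$, Eq.~(\ref{basic}) gives
\begin{equation}
\|\nabla\phi_0\|^2\lesssim e^{-l(B_*-\eta)},\quad |q(\rr)|\lesssim e^{-l[B(\rr)-\eta]}.
\label{trial}
\end{equation}
The difference $g=\phi-\phi_0$ is periodic. Since $\nabla\cdot\JJ=0$, we have $\int q=v$ and $\int g\,\JJ\cdot\nabla g=0$. Equation~(\ref{id}) with $f=g$ and $u=\phi$ therefore reads
\begin{align}
D_h={}&\int T\rho\,\nabla\phi_0\cdot\nabla\phi\nonumber\\
&+\iint q(\rr)\rho(\rr')\,[g(\rr)-g(\rr')]\,d\rr\,d\rr'.
\label{split}
\end{align}
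Divide the cell into finitely many boxes over which $V$, $B$ and $H$ vary by less than $\eta$. The boxes containing $\rr$ and $\rr'$ lie in one valley at level $H(\rr,\rr')+2\eta$. By Eqs.~(\ref{poincare}) and (\ref{trial}), their contribution to the double integral is
\[
\lesssim e^{-l[B(\rr)+V(\rr')-H(\rr,\rr')/2-4\eta]}\,\|\nabla g\|.
\]
The bracket is at least $E_*/2-4\eta$. Also $\|\nabla g\|\le\sqrt{D_h}+\|\nabla\phi_0\|\lesssim e^{l\eta/2}\sqrt{D_h}$, by the lower bound. Dividing Eq.~(\ref{split}) by $\sqrt{D_h}$ gives
\[
\sqrt{D_h}\lesssim e^{-l(B_*-\eta)/2}+e^{-l(E_*-9\eta)/2}.
\]
As $E_*\le B_*$ and $\eta$ is arbitrary, (I) follows. In equilibrium $q=0$, and we recover the known law $D_0\asymp e^{-lU_a}$~\cite{kozlov}.

For (II) we need to turn a difference of drifts into a lower bound. {\it If $g$ is periodic and $Lg$ equals a constant $\kappa$ in a valley $C$ at level $c$, then for each $\rr'$ in $C$}
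\begin{equation}
\|\nabla g\|\gtrsim|\kappa|\,e^{l[c/2-V(\rr')]}.
\label{exchange}
\end{equation}
Indeed, let $0<\eta<c-V(\rr')$. Take a smooth $f\ge0$, compactly supported in $C$ and equal to 1 on the part of $C$ where $V\le c-\eta$. Equation~(\ref{id}) and an integration by parts give
\[
\kappa\int f\rho=-\int T\rho\,\nabla f\cdot\nabla g-\int(g-\bar g)\,\JJ\cdot\nabla f .
\]
On the left, $\int f\rho\gtrsim e^{-lV(\rr')}$. On the right, $V\ge c-\eta$ wherever $\nabla f\ne0$. The Schwarz inequality and Eq.~(\ref{poincare}) show that both terms are $\lesssim e^{-l(c/2-\eta)}\|\nabla g\|$, which proves Eq.~(\ref{exchange}).

We also need to adjust the current in one channel without disturbing the rest of the solid. {\it Let $O$ be a channel other than the whole torus. There are smooth functions $\alpha$ and $\beta$, independent of $l$ and compactly supported in $O$, such that $\jj=\beta\nabla U-\nabla\alpha$ satisfies}
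\begin{equation}
\nabla\cdot\jj=0,\qquad\int j_z=1,\qquad\int\beta=0.
\label{pump}
\end{equation}

To construct them, call a smooth connected domain $A$ admissible if the outward normal derivative of $U$ is positive on $\partial A$. We first find one in $O$ that contains a winding loop. Fix such a loop in $O$. Choose a level $c$ above the loop and below the level of $O$, different from the values of $V$ at the critical points of $U$. Let $V_\delta$ be $V$ smoothed over a length $\delta$, and put $Y=V_\delta+\sqrt\delta\,U$. Since $\nabla U\cdot\nabla V\ge0$ almost everywhere,
\[
\nabla U\cdot\nabla Y\ge\sqrt\delta\,|\nabla U|^2-O(\delta),
\]
and for small $\delta$ this is positive near $Y=c$. The component $A$ of $\{Y<c\}$ that contains the loop is then admissible, and its closure lies in $O$. The least value of $U$ on this closure is taken in the interior. A small component $A'$ of $\{U<c'\}$ around that minimum is a second admissible domain, and it contains no winding loop. Both domains vary smoothly with $c$ and $c'$ over short intervals.

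On an admissible domain, prescribing $\nabla^2u$ inside and $\nabla U\cdot\nabla u$ on the boundary is a regular oblique derivative problem. It is Fredholm of index zero, and solutions of it and of its adjoint are smooth for smooth data~\cite{gt}. By Hopf's lemma its kernel consists of the constants. The data $(0,1)$ are not attainable, because $\nabla U\cdot\nabla u\le0$ at a boundary minimum of a harmonic $u$. The Fredholm alternative now has two consequences. For smooth $\sigma$ compactly supported in $A'$ with $\int\sigma=0$, there is a unique smooth pair $\alpha_A,\beta_A$ with $\oint\beta_A=0$ such that
\[
\Lambda_A(u)\equiv\int_A\alpha_A\nabla^2u+\oint_{\partial A}\beta_A\nabla U\cdot\nabla u
\]
equals $\int\sigma u$ for all single valued $u$, and likewise for $A'$. There is also a harmonic $\Theta$ on $A$, with $\Theta-z$ single valued, for which $\nabla U\cdot\nabla\Theta$ is constant on $\partial A$. It satisfies $\Lambda_A(\Theta)=0$.

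The difference $\Lambda=\Lambda_{A'}-\Lambda_A$ vanishes on single valued functions. Since $\Theta$ has a single valued branch on $A'$, we get $\Lambda(z)=\Lambda(\Theta)=\int\sigma\Theta$. Now $\Theta$ changes around the winding loop and is analytic, so it is not constant on $A'$. We can therefore choose $\sigma$ to make $\Lambda(z)>0$, and this persists for nearby $c$ and $c'$. Average $\Lambda$ over these two levels with smooth weights of small support. The edges and surface terms are then spread into smooth functions, and the average takes the form
\[
\int(\alpha\nabla^2u+\beta\nabla U\cdot\nabla u)=\int\jj\cdot\nabla u
\]
with $\int\beta=0$. It vanishes for all periodic $u$ and is positive for $u=z$. After normalisation this is Eq.~(\ref{pump}).

We can now prove (II). If $E_*=B_*$, take $\tilde T_\tau=T$ and use (I). Otherwise let $\rr,\rr'$ attain the minimum in Eq.~(\ref{E}), and write $B_1=B(\rr)$, $V_1=V(\rr')$ and $H_1=H(\rr,\rr')$. Since $E_*<B_*\le B_1$, we have $H_1>B_1+2V_1$. For $\eta<H_1-B_1$, the channel $O$ around $\rr$ at level $B_1+\eta$ is disjoint from the valley $C$ around $\rr'$ at level $H_1$. Take $\alpha$ and $\beta$ for this channel, put $\epsilon=e^{-l(B_1+2\eta)}$, and define
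\begin{equation}
\tilde\rho_\tau=\rho-\frac{\tau\epsilon\beta}{l},\qquad
\tilde T_\tau=\frac{T\rho+\tau\epsilon\alpha}{\tilde\rho_\tau}.
\label{family}
\end{equation}
In $O$ we have $\epsilon/\rho\lesssim e^{-l\eta}$. Together with $|\nabla^k\rho|\le C_kl^k\rho$, this shows that $\tilde\rho_\tau>0$ and that $\tilde T_\tau-T$ is as small as claimed. Substitution in Eq.~(\ref{fp}) gives the current $\JJ+\tau\epsilon\jj$. Thus {\it $\tilde\rho_\tau$ is the exact steady state for $\tilde T_\tau$, and its drift is exactly $v+\tau\epsilon$.} It obeys Eq.~(\ref{basic}) with the same $V$, so the proof of (I) gives the upper bound in Eq.~(\ref{II}).

Let $g$ be the difference of the solutions of Eq.~(\ref{cell}) for two values $\tau$ and $\tau'$. It is periodic. In $C$ both profiles equal $T$, so there $Lg=(\tau-\tau')\epsilon$. The weights $\tilde T_\tau\tilde\rho_\tau$ and $T\rho$ agree within a factor of two, and Eq.~(\ref{exchange}) gives
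\begin{equation}
\tilde D_\tau^{1/2}+\tilde D_{\tau'}^{1/2}\gtrsim|\tau-\tau'|\,e^{-l(E_*/2+2\eta)}.
\end{equation}
Any two values that violate the lower bound in Eq.~(\ref{II}) must therefore satisfy $|\tau-\tau'|\lesssim e^{-l\eta}$.

Lastly, consider the set of profiles for which $l^{-1}\ln D_h>-E_*-1/n$ for some $l>n$. It is open, because $E_*$ and, at fixed $l$, $D_h$ are continuous in $T$. It is dense by Eq.~(\ref{II}) and the continuity of $E_*$. The intersection over $n$ is dense by Baire's theorem, and on it (I) gives Eq.~(\ref{generic}). This completes the proof.

A simple example shows growth at all large $l$ with a fixed profile and no net drift. On the unit square take
\[
U=U_a\sin^2\pi z+U_s\cos^22\pi x,
\]
which has channels along $x=\pm1/4$. Let $1\le\theta(z)\le1+s$ describe a hot zone on the flank $0<z<1/2$. In the two strips where $U_s\cos^22\pi x<U_s-\delta$, put $T=\theta(\pm z)$. Join them smoothly, keeping $1\le T\le1+s$ and $T(x,z)=T(-x,-z)$. By symmetry $v=0$, and $V=0$ at both minima. The $x$ part of the action gives $V\ge U_s\cos^2(2\pi x)/(1+s)$. Hence the valley around $(1/4,0)$ at level $c=(U_s-\delta)/(1+s)$ lies within its strip.

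Define $F(z)=\int_0^z dz'\,\partial_zU/\theta$, the forward barrier $U_f=F(1/2)<U_a$, and
\[
h(z)=\int_{z-1}^z\frac{e^{l[F(z)-F(z')]}}{\theta(z')}\,dz',\qquad N=\int_0^1h\,dz .
\]
Then $h\le e^{lU_f}$, and $N\asymp e^{lU_f}$ by Laplace's method. The function $\phi_1(z)$ with $\phi_1'=h/N$ has $\|\nabla\phi_1\|\lesssim1$. In the strip, $L\phi_1=[1-e^{-l(U_a-U_f)}]/N$, which is B\"uttiker's drift~\cite{buttiker}. Equation~(\ref{exchange}) with $g=\phi_1-\phi$ gives
\begin{equation}
D_h\gtrsim\exp\left[l\left(\frac{U_s-\delta}{1+s}-2U_f\right)\right]
\label{example}
\end{equation}
whenever the exponent is positive. For any $s>0$, it is positive for small $\delta$ if $U_s>2(1+s)U_a$. Uniform heating would give only $e^{-lU_a/(1+s)}$.

To judge the size of the effect at realistic barriers, we treat the same geometry in the Kramers approximation. A guest hops a distance $a$ at the rate $f_bw_0$ over the heated flank and $w_0$ over the other, and changes channel at the rate $w_s$. The randomness of the hops contributes $a^2(f_b+1)w_0/2$ to $D_h$. The channel velocity $\pm a(f_b-1)w_0$ has a correlation that decays as $e^{-2w_st}$, and its time integral is the usual two state dispersion~\cite{taylor}. With $D_0=a^2w_0$,
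\begin{equation}
\frac{D_h}{D_0}=\frac{1+f_b}{2}+\frac{(f_b-1)^2}{2}\,\frac{w_0}{w_s}.
\label{hop}
\end{equation}
The first term is the estimate of Ref.~\cite{kya}, where $n_r/n_l\approx f_b$. Table~\ref{table1} lists Eq.~(\ref{hop}) for values of $f_b$ up to 3, as estimated there from heats of sorption. The second term can exceed the first by several orders of magnitude. It develops only over distances longer than $a(f_b-1)w_0/w_s$. This length is about $3\,\mu$m for $a=1$~nm, $f_b=2$ and a side window higher by 20~kJ/mol.

\begin{table}
\caption{\label{table1} $D_h/D_0$ from Eq.~(\ref{hop}) at $T_0=300$~K. We take $w_0/w_s=e^{\Delta/RT_0}$, where $\Delta$ is the excess height of the side window in kJ/mol.}
\begin{tabular}{|c|c|c|c|c|}\hline
$f_b$ & $(1+f_b)/2$ & $\Delta=10$ & $\Delta=20$ & $\Delta=30$\\ \hline
1.1 & 1.05 & 1.3 & 16 & $8.4\times10^2$\\
2 & 1.5 & 29 & $1.5\times10^3$ & $8.4\times10^4$\\
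3 & 2 & 112 & $6.1\times10^3$ & $3.3\times10^5$\\ \hline
\end{tabular}
\end{table}

Our analysis assumes dilute, overdamped guests and hot zones that are maintained steadily. It determines exponents and not prefactors. For a generic fixed profile we have proved the upper limit (\ref{generic}), and we have not shown that the full limit exists when $E_*<B_*$. Some exceptional profiles are unavoidable in that case, since a uniform temperature is one of them.

Thus {\it a hot zone can make diffusion depend on barriers that do not enter its equilibrium activation energy at all.} A high side window keeps a guest in one drifting channel for a long time, and raising it spreads the guests faster. Whether weak heating can produce this effect is decided by Eqs.~(\ref{E}) and (\ref{crit}) from the bare energy landscape, without a nonequilibrium simulation. This should help in choosing frameworks for thermally driven separations, where such spreading is harmful, and for catalysis, where it may be useful.

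\end{document}
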